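\documentclass{amsart}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[margin=1.2in]{geometry}
\usepackage{enumerate}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Sz}{\mathrm{Sz}}
\newcommand{\Spin}{\mathrm{Spin}}
\DeclareMathOperator{\gr}{gr}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{question}[equation]{Question}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\title{The third homology of finite groups of Lie type}
\author{Claude}
\date{Autonomous unpublished manuscript}

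\begin{document}

\begin{abstract}
We determine the third integral homology of the finite simple groups of Lie type and of their universal versions, apart from an explicit finite set of groups of small rank over small fields. For the universal groups in our range the answer is $\Z/(q^2-1)$ with exactly eleven exceptions, the largest of which is $E_8(2)$.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{universal group of Lie type} is the finite group $G=\bG^F$ of fixed points of a Steinberg endomorphism $F$ of a simple, simply connected algebraic group $\bG$ over $k=\overline{\F}_p$. Its \emph{rank} is the rank of its $BN$-pair. On the characters of an $F$-stable maximal torus, $F$ acts as a positive number $q$ times an isometry. This is the usual parameter of $\SL_n(q)$, $\SU_n(q)$ or $E_8(q)$, while the Suzuki and Ree groups $\Sz(2^f)$, ${}^2G_2(3^f)$ and ${}^2F_4(2^f)$ have $q^2=p^f$. With eight exceptions $G/Z(G)$ is simple.

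By work of Steinberg and others, $H_1(G;\Z)$ and $H_2(G;\Z)$ vanish outside a known finite list \cite{Ste}, \cite[Section~6.1]{GLS}. We study the corresponding problem for $H_3(G;\Z)$. This group is dual to $H^3(G;U(1))\cong H^4(G;\Z)$, which parametrises the Dijkgraaf--Witten theories with gauge group $G$ and the associators on $G$-graded vector spaces.

Here is what was known. Away from $p$ the cohomology is accessible by the methods of Quillen, Fiedorowicz--Priddy and Friedlander \cite{Qui,FP,Fri82}, so the difficulty lies in the $p$-primary part. Quillen, Friedlander and Hiller \cite{Qui,Fri76,Hil} gave vanishing ranges that grow with $q$. Bendel, Nakano and Pillen \cite{BNP,BNP2} improved these, in many cases to sharp ranges, for untwisted groups with $p$ larger than the Coxeter number. For classical groups, homological stability gives vanishing ranges that grow with the rank \cite{Maa,Ess,SW}. Hutchinson \cite{Hut} computed $H_3(\SL_2(q);\Z)$, and Szymik \cite{Szy} showed that $H^3(\SL_6(2);\F_2)\neq0$. The closest result is unpublished work of Grodal, reported in \cite[Section~1.1]{JFT}: all but finitely many untwisted universal groups that are simple satisfy $H^4(G;\Z)\cong\Z/(q^2-1)$.

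We treat all types, twisted or not, in all characteristics. We identify the exceptions and compute their homology in a range that omits only finitely many groups.

\begin{thm}\label{thm:main}
Let $G$ be a universal group of Lie type such that
\begin{enumerate}[(i)]
\item $q\geq5$, or
\item $q\geq3$ and the rank is at least $6$, or
\item the rank is at least $8$.
\end{enumerate}
Then
\[H_3(G;\Z)\cong\Z/(q^2-1)\oplus\cE(G)\quad\text{and}\quad H_3(G/Z(G);\Z)\cong\Z\big/\tfrac{q^2-1}{e}\oplus\cE(G),\]
where $e$ is given below, and where $\cE(G)=0$ except in the following eleven cases.
\[
\begin{array}{l|l}
G&\cE(G)\\ \hline
\SL_2(8),\ G_2(8),\ \Sz(32),\ E_8(2)&\Z/2\\
\SU_3(8)&(\Z/4)^2\\
\SL_2(9),\ \SL_2(27),\ {}^2G_2(27)&\Z/3\\
\SL_2(5),\ \Sp_4(5)&\Z/5\\
\SL_4(5)&(\Z/5)^2
\end{array}
\]
\end{thm}

To define $e$, put $d=|Z(G)|$. If $d=1$ then $e=1$. Otherwise $e$ is as follows, where the spin groups have dimension at least $7$.
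\[
\begin{array}{c|c|c|c|c|c}
\SL_n,\ \SU_n&\Sp_{2n}&\Spin,\ d=2&\Spin^\pm_{2n},\ d=4&E_6,\ {}^2E_6&E_7\\ \hline
\text{denominator of }\frac{n(d-1)}{2d^2}&4/\gcd(4,n)&2&8/\gcd(4,n)&3&4
\end{array}
\]
For example, $H_3(E_8(q);\Z)\cong\Z/(q^2-1)$ for every $q\geq3$, whereas $H_3(E_8(2);\Z)\cong\Z/6$.

The proof uses no machine computation, and is organised as follows. Section~\ref{sec:prelim} deals with the primes other than $p$. It also recalls Quillen's method of bounding the cohomology of a Sylow $p$-subgroup by counting monomials that are invariant under a torus. In Section~\ref{sec:monomials} we list the invariant monomials of degree three for $q\geq5$. For smaller $q$ there are too many of them, and Section~\ref{sec:levi} provides a second tool, a filtration of the bar complex by Levi subgroups. Section~\ref{sec:proof} begins by reducing Theorem~\ref{thm:main} to five computations, and then carries them out. Section~\ref{sec:rest} describes the groups that are left over.

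\begin{rem}
The entries for $\SL_2$ can be found in \cite{Hut}, and the groups $\Sp_4(5)$ and $\SL_4(5)$ fall under the results of \cite{BNP} on the first nonzero cohomology with coefficients in $k$. We have not found the other five exceptions in the literature. The part prime to $p$ follows from standard methods, and the vanishing for classical groups of large rank overlaps with \cite{Ess,SW}.
\end{rem}

Theorem~\ref{thm:main} does not cover every group, and the range that it omits contains further exceptions.

\begin{question}
What is the $p$-primary part of $H_3(G;\Z)$ for the finitely many groups listed in Section~\ref{sec:rest}?
\end{question}

\section{Groups of Lie type}\label{sec:prelim}

Fix an $F$-stable Borel subgroup $\mathbf{TU}$ of $\bG$, with $\mathbf T$ an $F$-stable maximal torus, and let $B=TU$ be its group of fixed points. Then $U$ is a Sylow $p$-subgroup of $G$. Let $X$ be the character lattice of $\mathbf T$, let $\Phi\supset\Phi^+$ be the roots and the positive roots, and let $S$ be the set of simple reflections of the $BN$-pair of $G$. We use \cite[Chapter~2]{GLS} for the structure of these groups.

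From now on $\cE(G)$ denotes the $p$-primary part of $H_3(G;\Z)$. Cohomology has coefficients in $k$ unless others are shown, and $\beta$ is the $k$-linear extension of the Bockstein. For an elementary abelian $p$-group $V$ we write $V^*=H^1(V)$.

\begin{thm}[{\cite[Theorem~2.2.7 and Section~6.1]{GLS}}]\label{thm:schur}
The group $G$ is perfect if $q\geq4$, if $q=3$ and the rank is at least $2$, or if the rank is at least $3$. Moreover $H_2(G;\Z)=0$ in each of the following cases: $q\geq5$ and $G\neq\SL_2(9)$; $q=4$ and the rank is at least $3$; $q=3$ and the rank is at least $4$; $G=\SL_4(3)$; the rank is at least $5$.
\end{thm}

\begin{lem}[{\cite[Lemma~7]{How}}]\label{lem:howlett}
If $q\geq5$, every positive root subgroup of $G$ that is not simple lies in $[U,U]$. In particular the simple root subgroups generate $U$.
\end{lem}

\subsection{Homology away from the characteristic}

\begin{prop}\label{prop:away}
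For every $G$, the parts prime to $p$ of $H_3(G;\Z)$ and of $H_3(G/Z(G);\Z)$ are cyclic of orders $q^2-1$ and $(q^2-1)/e$ respectively.
\end{prop}

\begin{proof}
In this proof we use \'etale cohomology with coefficients in $\Z_\ell$, for a prime $\ell\neq p$. For a connected reductive group and for its classifying stack, this agrees with the singular cohomology of the compact form and of its classifying space \cite[Chapter~8]{Fri82}. Hence $H^j(\bG)=0$ for $j=1,2,4$, and $H^3(\bG)\cong\Z_\ell$ consists of primitive classes.

Let $\kappa$ be the Weyl-invariant quadratic form with value $1$ on short coroots. For a compact connected Lie group $K$, the group $H^4(BK;\Z)$ consists of the Weyl-invariant integral quadratic forms on the cocharacter lattice \cite[Theorem~6]{Hen}. So $H^4(B\bG)=\Z_\ell\kappa$. By transgression, $F$ acts on $H^3(\bG)$ as $q^2$. Writing $Z=Z(G)$, we also get $H^4(B(\bG/Z))=e\Z_\ell\kappa$, where $e$ is the least common denominator of the values of $\kappa$ on the cocharacters of $\bG/Z$. Modulo $\Z$, the values on the nontrivial classes of coweights are $i(n-i)/2n$ in type $A_{n-1}$, $1/2$ in type $B_n$, $n/4$ in type $C_n$, $1/2$ and $n/8$ in type $D_n$, $2/3$ in type $E_6$, and $3/4$ in type $E_7$. In type $D_n$ with $d=2$, only the vector class occurs. This gives the table for $e$.

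The Lang map $g\mapsto g^{-1}F(g)$ is a Galois covering $\bG\to\bG$ with group $G$, and it acts as $q^2-1$ on $H^3(\bG)$. Its Hochschild--Serre spectral sequence gives $H^4(G;\Z_\ell)\cong\Z_\ell/(q^2-1)$.

The maps $BG\to B\bG$ and $B(G/Z)\to B(\bG/Z)$ both have fibre $\bG/G\cong\bG$. By the Leray spectral sequence, $H^4(G;\Z_\ell)$ and $H^4(G/Z;\Z_\ell)$ are the cokernels of the transgressions from $H^3(\bG/G)$ to $\Z_\ell\kappa$ and to $e\Z_\ell\kappa$. The first has image $(q^2-1)\Z_\ell\kappa$, and by naturality so does the second.
\end{proof}

\subsection{Showing that classes vanish or extend}

If $G$ is not a Suzuki or Ree group, write $q=p^f$ and let $\theta$ be multiplication by $p$ on $X$. Then $F$ acts on $X$ as $\theta^f\phi$, where $\phi$ is a diagram automorphism. For a Suzuki or Ree group the same formula holds with $f$ odd and $\phi=1$, where now $\theta$ is a similarity with $\theta^2=p$ that takes the short positive roots to the long ones. In both cases, an element of $X$ is trivial on $T$ if and only if it lies in $(\theta^f\phi-1)X$.

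The group $U$ has a $T$-stable subnormal series with one factor for each $F$-orbit of positive roots. This factor is the additive group of a finite field, on which $T$ acts through a root in the orbit. Let $\gr U$ be the product of the factors. The embeddings of these fields in $k$ form a basis of $H^1(\gr U)$. Since $F\chi$ and $\chi$ agree on $T$, this basis can be labelled
\[x_{\alpha,a},\qquad\alpha\in\Phi^+,\quad0\leq a<f,\]
so that $T$ acts on $x_{\alpha,a}$ through $-\theta^a\alpha$. For Suzuki and Ree groups only short $\alpha$ are used. We call $\theta^a\alpha$ the \emph{weight} and $a$ the \emph{digit} of $x_{\alpha,a}$.

A basis of $H^3(\gr U)$ is given by the products $xx'x''$ of three distinct generators, together with the products $x\,\beta x'$ of any two. This includes $p=2$, since there $\beta$ takes each embedding to the cup square of the embedding that precedes it under Frobenius.

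\begin{defi}
An \emph{invariant monomial} is an element of this basis that is fixed by $T$. If $R\leq U$ is a $T$-stable subgroup built from some of the factors above, an \emph{invariant monomial of $R$} is one that involves only the generators belonging to $R$.
\end{defi}

Restriction embeds $H^3(G)$ in $H^3(U)^T$. The next lemma, which follows Quillen \cite{Qui}, bounds the latter group.

\begin{lem}\label{lem:detect}
Let $R$, $N$ and $H$ be subgroups as in the definition, with $N$ normal in $R$.
\begin{enumerate}[(a)]
\item The dimension of $H^3(R)^T$ is at most the number of invariant monomials of $R$.
\item If they all belong to $N$, then $H^3(R)^T\to H^3(N)$ is injective.
\item If $R=N\rtimes H$ and each belongs to $N$ or to $H$, then $H^3(R)^T\to H^3(N)\oplus H^3(H)$ is injective.
\end{enumerate}
\end{lem}

\begin{proof}
Representations of $T$ over $k$ are semisimple, and a module for a $p$-group has a canonical filtration with trivial quotients. Induction with the Lyndon--Hochschild--Serre spectral sequence therefore shows that $H^n(R)$ is a $T$-subquotient of $H^n(\gr R)$, which gives (a). In the same way, $H^i(R/N;H^j(N))$ is a $T$-subquotient of $H^i(\gr(R/N))\otimes H^j(\gr N)$. So in total degree three the spectral sequence has invariants only in $E^{0,3}$ in case (b), and only in $E^{0,3}$ and $E^{3,0}$ in case (c).
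\end{proof}

A reduced expression for the longest element of the Weyl group of $G$ exhibits $U$ as an iterated semidirect product of its root subgroups. So if each invariant monomial belongs to a single root subgroup, then (c) shows that $H^3(G)$ is detected on the root subgroups.

\begin{lem}\label{lem:extend}
Let $x\in H^n(B)=H^n(U)^T$. Suppose that for each $r\in S$ the restriction of $x$ to $U^r:=U\cap rUr^{-1}$ is fixed by $r$. Then $x$ extends to $G$.
\end{lem}

\begin{proof}
Each Borel subgroup of $G$ carries a conjugate of $x$. By hypothesis, the classes on two adjacent Borel subgroups agree on their intersection. The intersection of any two Borel subgroups fixes a minimal gallery joining them, so the same is true for all pairs. Thus $x$ is stable in the sense of Cartan and Eilenberg.
\end{proof}

The condition at $r$ holds if $x$ comes from a parabolic subgroup containing $r$. In rank one we have $U^r=1$, and so $H^n(G)=H^n(U)^T$.

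To pass to integral homology we use \emph{toral classes}. For commuting $a,b,c\in G$, let $[a,b,c]\in H_3(G;\Z)$ be the image of the fundamental class of $\Z^3$.

\begin{lem}\label{lem:toral}
\begin{enumerate}[(a)]
\item If $c$ lies in the commutator subgroup of $C_G(a,b)$, then $[a,b,c]=0$.
\item Suppose that $H^3(G)$ has dimension $m$, and that each nonzero class is nonzero on some $[a,b,c]$ with $a^p=1$. Then $\cE(G)\cong(\Z/p)^m$. In particular $\cE(G)=0$ if $H^3(G)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), the class comes from $H_2(\Z^2;\Z)\otimes H_1(C_G(a,b);\Z)$. In (b) the toral classes in question are killed by $p$. The hypothesis implies that they span $H_3(G;\F_p)$, so they generate $\cE(G)$, and $\cE(G)/p$ has dimension $m$.
\end{proof}

\section{Invariant monomials}\label{sec:monomials}

Given an invariant monomial, let $\lambda_a$ be the sum of the roots of its factors with digit $a$. Call $a$ \emph{empty} if there is no such factor, and let $m\leq3$ be the number of digits that are not empty.

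\begin{lem}\label{lem:carry}
There are nonzero $\mu_0,\dots,\mu_f\in X$ with $\mu_f=\phi\mu_0$ and
\begin{equation}\label{eq:carry}
\theta\mu_{a+1}=\mu_a+\lambda_a.
\end{equation}
Each $\mu_a$ has positive height.
\end{lem}

\begin{proof}
Write $\sum\theta^a\lambda_a=(\theta^f\phi-1)\mu_0$ with $\mu_0\in X$, and define $\mu_a\in X\otimes\mathbb Q$ by \eqref{eq:carry}. Then $\mu_f=\phi\mu_0$, and descending induction gives $\mu_a\in X$. The maps $\theta^{-1}$ and $(\theta^f\phi-1)^{-1}=\sum_{j\geq1}(\theta^f\phi)^{-j}$ preserve the cone spanned by $\Phi^+$, which gives the last assertion.
\end{proof}

We extend the sequences by $\mu_{a+f}=\phi\mu_a$ and $\lambda_{a+f}=\phi\lambda_a$, which allows us to rotate the digits. We will estimate the $\mu_a$ by pairing them with the coroots of long roots. Chains of weights are estimated in a similar way in \cite[Sections~3 and~4]{BNP}.

We use the standard coordinates $e_i$ for classical root systems, and we regard $A_1$ and $B_2$ as $C_1$ and $C_2$. If $\Phi$ is simply laced, all roots count as long. In type $G_2$, let $s_1$ and $l_1$ be the short and long simple roots. The other positive roots are
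\[s_2=s_1+l_1,\quad s_3=2s_1+l_1,\quad l_2=3s_1+l_1,\quad l_3=3s_1+2l_1.\]

\begin{prop}\label{prop:list}
Suppose that $q\geq5$ and that $G$ is not a Suzuki group, a Ree group or $\SU_3(8)$. Then every invariant monomial is one of the following.
\begin{enumerate}[(a)]
\item $G=\Sp_{2n}(q)$ with $n\geq1$. For some $i$, put $z_a=x_{2e_i,a}$, and let $y_a$ stand for any product $x_{e_i-e_j,a}x_{e_i+e_j,a}$ with $j>i$. The monomial is $z_0\beta z_0$ or $y_0z_0$ with $q=5$; or $z_a\beta z_{1-a}$ or $y_az_{1-a}$ with $q=9$; or $z_0z_1z_2$ with $q=27$.
\item $q=5$, and the monomial has three distinct factors. Their roots are the highest root together with
\begin{align*}
&\{e_1-e_2,e_1-e_3\}\text{ or }\{e_2-e_4,e_3-e_4\}&&\text{for }\SL_4(5),\\
&\{e_1+e_3,e_2+e_3\}\text{ or }\{e_1-e_3,e_2-e_3\}&&\text{for }\Spin_7(5),\\
&\{s_3,l_2\}\text{ or }\{s_2,l_1\}&&\text{for }G_2(5).
\end{align*}
\item $q=8$, and the monomial is $\Delta_\alpha:=x_{\alpha,0}x_{\alpha,1}x_{\alpha,2}$ with $\phi\alpha=\alpha$.
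\item $G=G_2(8)$. Either the monomial has three distinct digits and its roots are $l_1$, $l_2$ and one of $s_2,s_3$, or it is $x_{s_2,a-1}x_{l_1,a}x_{l_3,a}$ or $x_{s_3,a-1}x_{l_2,a}x_{l_3,a}$ with $a\in\Z/3$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\|\mu\|$ be the maximum of $\langle\mu,\delta^\vee\rangle$ over all long roots $\delta$. This is a $\phi$-invariant norm that takes integer values on $X$. Let $D(\mu)$ be the set of long roots $\delta$ with $\langle\mu,\delta^\vee\rangle>0$.

In type $C_n$ the long roots form a system $A_1^n$. Otherwise they form an irreducible system of full rank, and then $D(\mu)$ spans $X\otimes\mathbb Q$ for $\mu\neq0$. Suppose that $\|\mu\|=1$ and that $D(\mu)$ consists of at most three roots, no two of them orthogonal. Inspecting the systems of rank at most three, we find just three possibilities.
\begin{enumerate}[(D1)]
\item $\Phi=C_n$ and $D(\mu)=\{2\mu\}$.
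\item $\Phi=A_2$ or $G_2$, and $D(\mu)$ consists of two roots with sum $3\mu$.
\item $\Phi=A_3$ or $B_3$, and $D(\mu)$ consists of three roots with sum $4\mu$.
\end{enumerate}

For a long root $\delta$ and a root $\alpha\neq\delta$ we have $\langle\alpha,\delta^\vee\rangle\leq1$. Hence a sum of $j$ distinct roots has norm at most $j+1$, while twice a root has norm at most $4$. Summing \eqref{eq:carry} over all digits gives
\begin{equation}\label{eq:sum}
(p-1)\sum_{a=0}^{f-1}\|\mu_a\|\leq\sum_{a=0}^{f-1}\|\lambda_a\|\leq m+3.
\end{equation}
At an empty digit $\|\mu_a\|\geq p$, so $(p-2)m+p(p-1)(f-m)\leq3$. As $q\geq5$, either $q\in\{5,9,27\}$ and $m=f$, or $q\in\{8,16\}$ and $m\geq f-1$. For odd $q$, \eqref{eq:sum} also gives $\|\mu_a\|=1$ for all $a$.

\emph{The cases $q=9$ and $q=27$.} Suppose that the digit $a$ has a single factor. This holds for all $a$ if $q=27$, and for some $a$ if $q=9$. Pairing \eqref{eq:carry} with $\delta\in D(\mu_{a+1})$ forces $\delta=\lambda_a$. So (D1) applies, and $\mu_a=\mu_{a+1}=\lambda_a/2$. It follows that all $\mu_a$ equal the same $e_i$ and all $\lambda_a$ equal $2e_i$. This is (a).

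\emph{The case $q=5$.} For $\delta\in D(\mu_1)$ we get $\delta\in D(\mu_0)$ and $\langle\lambda_0,\delta^\vee\rangle=4$. The sets $D(\mu_0)$ and $D(\mu_1)$ have the same size, so they agree. Thus $\mu_0=\mu_1=:\mu$ is fixed by $\phi$, and $\lambda_0=4\mu$. Moreover, either the roots of the monomial are $\delta,\delta$, or they are $\delta$ and two other roots that pair to $1$ with $\delta^\vee$. So one of (D1)--(D3) applies. The first gives (a). In the second the remaining root is $\mu$, so $\Phi=G_2$. In the third the roots are the elements of $D(\mu)$, and in type $A_3$ the condition $\phi\mu=\mu$ forces $\phi=1$. Selecting those $\mu$ for which all three roots are positive gives (b).

\emph{The cases $q=8$ and $q=16$, with at most one factor at each digit.} This includes every monomial with $q=16$. Note that if $|X/\Z\Phi|\leq2$, then all $\mu_a$ lie in $\Z\Phi$, because $q-1$ is odd.

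Give long roots Euclidean length $\sqrt2$. Applying \eqref{eq:carry} to a longest $\mu_{a+1}$ shows that $|\mu_a|\leq\sqrt2$ for all $a$. If $|\mu_{a+1}|=\sqrt2$, then $\mu_a=\lambda_a=\mu_{a+1}$. Going backwards, all $\lambda_a$ then equal one $\phi$-fixed root, so $f=3$ and we are in case (c).

Otherwise $\|\mu_a\|=1$ for all $a$. So no digit is empty, and again $f=3$. If $\lambda_a$ is long, pairing \eqref{eq:carry} with $\lambda_a^\vee$ gives $\mu_a\perp\lambda_a$, and hence
\begin{equation}\label{eq:pyth}
4|\mu_{a+1}|^2=|\mu_a|^2+2.
\end{equation}
If $\Phi$ is simply laced, this holds for all $a$, so $|\mu_a|^2=2/3$ and $\Phi=A_2$. The nonzero class of $\mu_a$ in $X/\Z\Phi$ changes sign at each step. Thus $\phi\neq1$, which is the excluded group $\SU_3(8)$.

If $\Phi$ is not simply laced, each $\mu_a$ is a positive short root, since it lies in $\Z\Phi$ and is shorter than a long root. A short $\lambda_a$ forces $\mu_a=\lambda_a=\mu_{a+1}$. By \eqref{eq:pyth}, a long $\lambda_a$ occurs only in type $G_2$. There the possibilities for $(\mu_a,\lambda_a,\mu_{a+1})$ are $(s_1,l_3,s_3)$, $(s_2,l_2,s_3)$ and $(s_3,l_1,s_2)$. The closed sequences of length three give (c) and the first kind of monomial in (d).

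\emph{The case $q=8$, with two factors at some digit.} After rotating, the digit $2$ is empty. Then \eqref{eq:sum} gives $\|\mu_0\|=\|\mu_3\|=1$ and $\|\mu_1\|\leq2$, and we have
\[2\mu_1=\mu_0+\lambda_0,\qquad4\mu_3=\mu_1+\lambda_1.\]
Case (D1) cannot apply to $\mu_3$, since in type $C_n$ it lies in $\Z\Phi$. If the digit $1$ had a single factor, the second equation would give $D(\mu_3)=\{\lambda_1\}$. So it has two factors, and the first equation gives $\|\mu_1\|=1$. Every $\delta\in D(\mu_3)$ is then one of the two roots at the digit $1$, and pairs to $1$ with the other. So (D2) applies, with $\lambda_1=3\mu_3$ and $\mu_1=\mu_3$. Since $G\neq\SU_3(8)$ we have $\phi=1$. Hence $\mu_3=\lambda_0$ is a root and $\Phi=G_2$. This gives the remaining monomials in (d).
\end{proof}

\begin{prop}\label{prop:listSR}
Let $G$ be a Suzuki or Ree group with $f\geq5$ that has an invariant monomial. Then $G$ is $\Sz(32)$ or ${}^2F_4(32)$, and the monomial belongs to a single nonabelian root subgroup.
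\end{prop}

\begin{proof}
Give short roots length $1$. Since $\theta X\subseteq\Z\Phi$, each $\mu_a$ lies in $\Z\Phi$, so $n_a=|\mu_a|^2$ is a positive integer. From \eqref{eq:carry} we get
\[(\sqrt p-1)\sum|\mu_a|\leq\sum|\lambda_a|\leq3.\]
This excludes $p=3$. Let $p=2$, so that $n_a=2n_{a+1}$ at an empty digit. If $m\leq2$, then there are at least three empty digits, two of them consecutive. So $\sum|\mu_a|\geq4+2\sqrt2$ and $\sum|\lambda_a|\leq1+\sqrt3$, which contradicts the inequality. Thus $m=3$. If $f\geq7$, then $\sum|\mu_a|\geq3+4\sqrt2$, again a contradiction. So $f=5$.

The bound $2n_{a+1}\leq(\sqrt{n_a}+1)^2$ gives $n_{a+1}\leq\max(n_a,2)$. The sequence $n_a$ is periodic and not constant, so $n_a\leq2$ throughout. The two empty digits are therefore not consecutive, and we may take them to be $0$ and $2$. Then $n_1=n_3=1$ and
\[2\mu_3=\mu_1+\lambda_1,\qquad\theta\mu_4=\mu_3+\lambda_3,\qquad2\mu_1=\mu_4+\lambda_4.\]
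The first equation gives $\mu_1=\mu_3=\lambda_1=:\gamma$. By the third, $n_4=5-4(\gamma,\lambda_4)$ is odd, so $\mu_4=\lambda_4=\gamma$. Finally $\alpha:=\lambda_3=\theta\gamma-\gamma$, so $\gamma=\alpha+\theta\alpha$. Hence $\alpha,\theta\alpha,\gamma,\theta\gamma$ are the four roots of a root subgroup of Suzuki type.
\end{proof}

\section{Levi subgroups}\label{sec:levi}

From here on, homology has coefficients in $\Z_{(p)}$ unless others are shown, so that $H_3(G)=\cE(G)$. For $J\subseteq S$ let $L_J$ be the standard Levi subgroup, and let $G_J$ be the subgroup generated by its root subgroups. Then $G_J$ is a direct product of universal groups, one for each component of $J$. We have $L_J=G_JT$, so $H_*(L_J)=H_*(G_J)_T$. Also $L_I\cap L_J=L_{I\cap J}$. We use the nerve as a model for the classifying space.

The \emph{opposition complex} of a spherical building has as its simplices the ordered pairs of opposite simplices. Charney \cite{Cha} used it in type $A$ to prove homological stability, and Essert \cite{Ess} did so for the other classical types.

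\begin{thm}[{\cite[Theorem~3.1]{vH}}]\label{thm:opp}
The opposition complex of a spherical building of rank $n$ is homotopy equivalent to a wedge of $(n-1)$-spheres.
\end{thm}

The group $G$ acts on its opposition complex with a simplex as strict fundamental domain, and the stabilisers of the faces are the $L_J$ with $J\neq S$. The Borel construction is therefore $\bigcup_{J\neq S}BL_J$. It follows that for all local coefficients $M$,
\begin{equation}\label{eq:conn}
H_i\Big(BG,\bigcup_{J\neq S}BL_J;M\Big)=0\quad\text{for }i<|S|.
\end{equation}
The same holds for any group that acts on the building preserving types and transitively on pairs of opposite chambers.

Now fix distinct nodes $v,w\in S$, and put
\[Y=BL_{S-v}\cup BL_{S-w},\qquad C=C_*(BG,Y).\]
The \emph{support} of a simplex of $BG$ is the smallest $J$ for which it lies in $BL_J$. Thus $C$ has as a basis the nondegenerate simplices whose support contains $v$ and $w$. We filter $C$ by the size of the component of the support that contains $v$. The associated graded complex is a sum of complexes $C_K$, one for each connected set $K\ni v$, and $C_{\{v\}}$ is a subcomplex of $C$. Let $K^\perp$ be the set of nodes that are neither in $K$ nor adjacent to $K$. Then $C_K=0$ unless $w\in K\cup K^\perp$.

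\begin{lem}\label{lem:triad}
We have $H_i(C_K)=0$ for $i<|K|$, and also for $i=|K|$ if $w\notin K$. Suppose that $w\in K^\perp$, and put $N=G_{K^\perp}$ and $N'=N\cap L_{S-w}$. If $C_T(G_K)$ has no nonzero fixed vector in $H_j(N,N')$ for all $j<c$, then $H_i(C_K)=0$ for $i<|K|+c$.
\end{lem}

\begin{proof}
Let $N=G_{K^\perp}$, and for $I\subseteq K$ put $\bar L_I=L_{I\cup K^\perp}/N$. Suppose first that $w\in K^\perp$. Then $C_K$ is the chain complex of $BL_{K\cup K^\perp}$ relative to the union of $BL_{(K\cup K^\perp)-w}$ and the $BL_{I\cup K^\perp}$ with $I\neq K$. The groups $L_{I\cup K^\perp}$ and $L_{(I\cup K^\perp)-w}$ both map onto $\bar L_I$, with kernels $N$ and $N'$. So there is a Serre spectral sequence
\[H_i\Big(B\bar L_K,\bigcup_{I\neq K}B\bar L_I;H_j(N,N')\Big)\Longrightarrow H_{i+j}(C_K).\]
The terms with $j=0$ vanish. Those with $i<|K|$ vanish by \eqref{eq:conn}, applied to the action of $\bar L_K$ on the building of $G_K$. The image of $C_T(G_K)$ is central in $\bar L_K$, lies in every $\bar L_I$, and has order prime to $p$. So only its fixed vectors in the coefficients contribute. If $w\in K$, the same spectral sequence exists with $H_j(N)$ in place of $H_j(N,N')$.
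\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The order of $Z(G)$ is prime to $p$, so by Proposition~\ref{prop:away} it remains to determine $\cE(G)$.

Let $q\geq5$. The Suzuki and Ree groups are treated in Proposition~\ref{prop:SR}. For the other groups, Lemma~\ref{lem:detect} and Proposition~\ref{prop:list} give $\cE(G)=0$ unless $q\in\{5,8,9,27\}$. For $G=\SL_2(q)$, the group $\cE(G)$ is dual to $H^4(U;\Z)^T$. Now $H^4(U;\Z)$ has exponent $p$, and after extending scalars it has the composition factors of $S^2U^*\oplus\Lambda^3U^*$; see \cite[Lemma~3.1]{JFT}. For each of the four values of $q$, Proposition~\ref{prop:list} leaves exactly one invariant pair or triple of generators, so $\cE(G)\cong\Z/p$. The remaining groups with these values of $q$ are treated in Propositions~\ref{prop:odd} and~\ref{prop:eight}.

If $q<5$, then $G$ is classical or of type $E_n$, and Propositions~\ref{prop:classical} and~\ref{prop:E} apply. These five propositions therefore complete the proof.
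\end{proof}

In the next two subsections we use the following notation for an untwisted group of rank at least two. Let $Z$ be the root subgroup of the highest root, and let $P=Q\rtimes L$ be its normaliser, a parabolic subgroup. Then $Z$ is central in $Q$, and $V=Q/Z$ is an $\F_q$-vector space. We write $V^*=\bigoplus_aV_a$, where $V_a$ is spanned by the generators with digit $a$. The generators of $Z^*$ are called $z_a$.

\subsection{The computation for $q=5$, $9$ and $27$}

\begin{prop}\label{prop:odd}
Let $q\in\{5,9,27\}$ and $G\neq\SL_2(q)$. Then $\cE(G)=0$, except that $\cE(\Sp_4(5))\cong\Z/5$ and $\cE(\SL_4(5))\cong(\Z/5)^2$.
\end{prop}

\begin{proof}
We may assume that $G$ occurs in part (a) or (b) of Proposition~\ref{prop:list}. Restriction $H^3(G)\to H^3(Q)^L$ is then injective. In case (b) this is Lemma~\ref{lem:detect}(b). In case (a), $U$ is an iterated semidirect product of the groups $Q_i$ with roots $2e_i$ and $e_i\pm e_j$ for $j>i$. They detect $H^3(G)$ by Lemma~\ref{lem:detect}(c), and each is conjugate into $Q=Q_1$.

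The group $Q$ is a Heisenberg group of exponent $p$. In the spectral sequence $H^*(V)\otimes H^*(Z)\Rightarrow H^*(Q)$ we have $d_2z_a=\omega_a$, a nondegenerate element of $\Lambda^2V_a$, and $d_2\beta z_a=0$. The invariant monomials of $Q$ lie in $E_2^{0,3}$ and $E_2^{2,1}$. The differential $d_2$ is injective on the span of those in $E_2^{0,3}$. This finishes the case $q=27$.

For $q=9$, an invariant element of $E_2^{2,1}$ has the form $\eta_0z_1+\eta_1z_0$ with $\eta_a\in\Lambda^2V_a$. It is a cycle only if $\eta_0\omega_1+\eta_1\omega_0=0$ in $\Lambda^2V_0\otimes\Lambda^2V_1$. It is then a multiple of $d_2(z_0z_1)$, so $H^3(G)=0$.

Let $q=5$, and drop the digit from the notation. Now $H^3(G)$ embeds in the space of $L$-invariant elements $\eta z$ with $\eta\in\Lambda^2V^*$ and $\eta\omega=0$. For $\Sp_{2n}(5)$, invariance makes $\eta$ a multiple of $\omega$, and $\omega^2\neq0$ when $n\geq3$. For $\Spin_7(5)$ and $G_2(5)$, consider the subgroup $\SL_2(5)$ of $L$ belonging to the short simple root. By Proposition~\ref{prop:list}(b), $\eta=\eta_++\eta_-$, where $\eta_\pm$ has the extreme weight $\pm4$ for the ambient algebraic $\SL_2$. If $\eta_-\neq0$, then a nontrivial positive root element takes $\eta$ to a vector with a nonzero component of weight $-2$, because $4\neq0$ in $k$. So $\eta_-=0$, and likewise $\eta_+=0$. Two groups remain.

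\emph{The group $\Sp_4(5)$.} Here $\omega^2=0$, so $\omega z$ survives. The highest coroot gives a central subgroup $\F_5^\times$ of $L$, which acts with weight $1$ on $V$ and weight $2$ on $Z$. It has no invariants in $H^1(Q)$ or $H^2(Q)$. Its invariants in $H^3(Q)$ form the line represented by $\omega z$. This line is fixed by $T$, and hence by $L$. The spectral sequence of the split extension $P=Q\rtimes L$ now gives a class $x\in H^3(P)$ that is nonzero on $Q$ and zero on $L$. It is also zero on $Z$.

Let $r$ be the simple reflection outside $L$. The group $U^r$ is elementary abelian, and its invariant monomials belong to $Z$ or to the root subgroup of $2e_2$, which lies in $L$. So $x$ vanishes on $U^r$, and it extends to $G$ by Lemma~\ref{lem:extend}. As $H_2(G)=0$, we get $\cE(G)\neq0$.

For the upper bound, note that $H_3(Q)_T\to\cE(G)$ is onto, since $H^3(G)\to H^3(Q)$ is injective and $H^2(Q)^T=0$. In the integral cohomology spectral sequence of $Q$, the $T$-invariants of total degree four are a group of order $5$ in $E^{2,2}$ and the multiples of $\zeta^2$, where $\zeta$ generates $H^2(Z;\Z)$. Since $d_3\zeta^2=\pm2\zeta\,\beta\omega\neq0$, we conclude that $\cE(G)\cong\Z/5$.

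\emph{The group $\SL_4(5)$.} There are two invariant monomials, so $\dim H^3(G)\leq2$. They belong to the unipotent radicals $A,A'\cong\F_5^3$ of the stabilisers of a line and of a hyperplane. The Levi subgroup $\GL_3(5)$ acts on $A$ with determinant $\det^{\pm4}=1$. Let $u\in H^1(A\rtimes\GL_3(5);A)$ be the class of the projection to $A$, and put $x=\det(u\cup u\cup u)$. Its value on the toral class of a basis of $A$ is $\pm6\neq0$. On $A'$ the cocycle $u$ takes its values in the line $A\cap A'$, so $x$ vanishes on $A'$.

For the simple reflection $r$ outside $\GL_3(5)$, the only invariant monomial of $U^r$ belongs to $A'$. Thus $x$ vanishes on $U^r$, and it extends to $G$. There is a second class with the roles of $A$ and $A'$ exchanged. Lemma~\ref{lem:toral}(b) gives $\cE(G)\cong(\Z/5)^2$.
\end{proof}

\subsection{The computation for $q=8$}

Recall that in a central extension of elementary abelian $2$-groups, the transgression is dual to the squaring map.

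\begin{prop}\label{prop:eight}
Let $q=8$ and $G\neq\SL_2(8)$. Then $\cE(G)=0$, except that $\cE(\SU_3(8))\cong(\Z/4)^2$ and $\cE(G_2(8))\cong\Z/2$.
\end{prop}

\begin{proof}
Suppose first that $G$ is neither of these groups, so that its rank is at least two. By Proposition~\ref{prop:list} and Lemma~\ref{lem:detect}, $H^3(G)$ is detected on the groups $\mathbf U_\alpha^F\cong\F_8$ with $\phi\alpha=\alpha$. On such a group a class restricts to a multiple of $\Delta_\alpha$, so it is determined by its value on the toral class of a basis. After conjugating in $G$, we may assume that $\alpha$ is the highest root or the highest short root. Since $p=2$ and $\Phi\neq G_2$, the group $\mathbf U_\alpha^F$ is then central in $U$. It lies in $[U,U]$ by Lemma~\ref{lem:howlett}. So the toral class vanishes by Lemma~\ref{lem:toral}(a), and $H^3(G)=0$.

\emph{The group $\SU_3(8)$.} Here $Z:=Z(U)=[U,U]\cong\F_8$ and $V:=U/Z\cong\F_{64}$, and the squaring map is $t\mapsto t^9$. The torus acts on $V$ through the subgroup of order $21$ of $\F_{64}^\times$. So we have generators $x_i$ for $i\in\Z/6$ and $z_i$ for $i\in\Z/3$, of weights $2^i$ and $9\cdot2^i$ modulo $21$, with $d_2z_i=x_ix_{i+3}$. No two weights add up to zero. The invariant monomials are
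\[x_0x_2x_4,\qquad x_1x_3x_5,\qquad x_ix_{i+1}z_{i+1}\ \ (i\in\Z/6),\qquad z_0z_1z_2.\]
The last seven have linearly independent images under $d_2$, and there are no invariants of degree two. Hence the first two form a basis of $H^3(G)$. As $H_2(G)=0$, the group $\cE(G)$ is a sum of two cyclic groups. Next,
\[\beta(x_0x_2x_4)=\sum_{i=0,2,4}x_ix_{i+1}^2x_{i+4}=\sum_{i=0,2,4}d_2(x_ix_{i+1}z_{i+1}),\]
and similarly for $x_1x_3x_5$. So $\beta$ vanishes on $H^3(G)$, and neither summand has order $2$.

Finally, consider the $T$-coinvariants of the terms $H_i(V;H_{3-i}(Z))$ of the homology spectral sequence. All have exponent at most $2$. The term with $i=1$ is $(V\otimes\Lambda^2Z)_T=0$. The term with $i=0$ is generated by a toral class, which dies in $U$ by the argument of Lemma~\ref{lem:toral}(a). Hence $\cE(G)$ has exponent at most $4$.

\emph{The group $G_2(8)$.} We have $U=Q\rtimes U_{s_1}$, and every invariant monomial except $\Delta_{s_1}$ belongs to $Q$. Since $U_{s_1}$ is conjugate into $Q$, the map $H^3(G)\to H^3(Q)^L$ is injective.

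In the spectral sequence of $Q$, the element $\omega_a=d_2z_a$ is a nonzero member of $S^2V_a$. The invariant monomials of $Q$ are $z_0z_1z_2$, some elements of the spaces $V_{a-1}V_az_a$, and some elements of $V_0V_1V_2$. The differential $d_2$ is injective on the span of the first two kinds, since the spaces $V_{a-1}V_a\omega_a$ have different multidegrees. The kernel of inflation from $V$ in degree three is spanned by the $V^*\omega_a$ and the $\beta\omega_a$. Every monomial occurring in these has two factors with the same digit. So $V_0V_1V_2$ injects into $H^3(Q)$, and
\[H^3(Q)^L=(V_0\otimes V_1\otimes V_2)^L.\]

We have $L\cong\SL_2(8)\times\Z/7$. The second factor acts on $V$ by scalars, and so trivially on $V_0\otimes V_1\otimes V_2$. Let $N_a$, for $a\in\Z/3$, be the Frobenius twists of the natural module of $\SL_2(8)$. The module $V$ has highest weight $3$ and dimension $4$, so $V_a\cong N_a\otimes N_{a+1}$. Thus $V_0\otimes V_1\otimes V_2$ is the tensor square of the irreducible Steinberg module $N_0\otimes N_1\otimes N_2$. Its invariants form a line, spanned by the tensor $\tau$ that joins the two copies of each $N_a$ by the symplectic form. Hence $\dim H^3(G)\leq1$.

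View $\tau$ as a trilinear form on $V$. Let $u\in H^1(V\rtimes L;V)$ be the class of the projection, and let $x'\in H^3(P)$ be the inflation of $\tau(u\cup u\cup u)$. Write $n_\pm$ for the weight basis of the natural module. The short roots of $V$ correspond to $n_\pm\otimes n_\mp$, and the long roots to $n_\pm\otimes n_\pm$. So $x'$ restricts to nonzero multiples of $\Delta_{s_2}$ and $\Delta_{s_3}$ on $U_{s_2}$ and $U_{s_3}$, and to zero on $U_{l_2}$.

Let $r$ be the reflection in $l_1$. It exchanges $s_1$ with $s_2$ and $l_2$ with $l_3$, and it centralises $U_{s_3}$. Adding to $x'$ a class inflated from $\SL_2(8)$, we obtain $x\in H^3(P)$ whose restrictions to $U_{s_1}$ and $U_{s_2}$ correspond under $r$. Consider the elementary abelian group $A=U_{s_3}U_{l_2}U_{l_3}$. The restriction of $x$ to $A$ is inflated from $A/U_{l_3}$ and vanishes on $U_{l_2}$. So it is a multiple of $\Delta_{s_3}$, and it is fixed by $r$. Now $U^r=(A\rtimes U_{s_2})\rtimes U_{s_1}$, and each of its invariant monomials belongs to one of the three factors. By Lemma~\ref{lem:detect}(c), the restriction of $x$ to $U^r$ is fixed by $r$. So $x$ extends to $G$. It is nonzero on a toral class of $U_{s_2}$, and Lemma~\ref{lem:toral}(b) gives $\cE(G)\cong\Z/2$.
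\end{proof}

\subsection{The computation for the Suzuki and Ree groups}

\begin{prop}\label{prop:SR}
Let $G$ be a Suzuki or Ree group with $q\geq5$. Then $\cE(G)=0$, except that $\cE(\Sz(32))\cong\Z/2$ and $\cE({}^2G_2(27))\cong\Z/3$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:listSR} there are three groups to consider.

\emph{The group $\Sz(32)$.} Both $Z=Z(U)$ and $V=U/Z$ are copies of $\F_{32}$, and the squaring map is $t\mapsto t^9$; see \cite{Suz}. We have generators $x_i$ and $z_i$ for $i\in\Z/5$, of weights $2^i$ and $9\cdot2^i$ modulo $31$, with $d_2z_i=x_ix_{i+3}$. No two weights add up to zero, and the invariant monomials are the five products $t_i=x_{i+2}z_iz_{i+1}$. Putting $w_i=x_{i+1}x_{i+2}x_{i+4}z_i$, we find
\[d_2t_i=w_i+w_{i+1}.\]
So the invariant cycles are the multiples of $\sum t_i$. A sum of four powers of $2$ is never divisible by $31$. Hence $E^{4,0}$ has no invariants, the cycle survives, and $\dim H^3(G)=1$.

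The image of $\sum t_i$ in $V^*\otimes\Lambda^2Z^*$ is nonzero. By naturality for the maps $Z\times\Z\to U$, the surviving class is therefore nonzero on some $[z,z',u]$ with $z,z'\in Z$ and $u\in U$. So $\cE(G)\cong\Z/2$.

\emph{The group ${}^2F_4(32)$.} Here $H^3(G)$ is detected on the nonabelian root subgroups. These are conjugate, and each is a Sylow subgroup of a copy of $\Sz(32)$. Choose the one, $R$, whose centre comes from the highest root and the highest short root. By the previous paragraph it suffices to show that $[z,z',u]=0$ for $z,z'\in Z(R)$ and $u\in R$.

The group $Z(R)$ is centralised by $U$ and by the subgroup $\Sz(32)$ of a standard Levi subgroup. Let $H$ be the group that these generate. Its abelianisation is a quotient of $U$, so by Lemma~\ref{lem:howlett} it is generated by the images of the two simple root subgroups. One of them lies in the perfect group $\Sz(32)$. The other is a copy of $\F_{32}$, on which $T\cap\Sz(32)$ acts by nontrivial scalars. Hence $H$ is perfect, and Lemma~\ref{lem:toral}(a) applies.

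\emph{The group ${}^2G_2(27)$.} The lower central series of $U$ is $U>A>Z>1$, and $A$ is elementary abelian \cite{War}. The factors $V=U/A$, $W=A/Z$ and $Z$ are copies of $\F_{27}$, belonging to the roots $s_1$, $s_2$ and $s_3$. On $T\cong\Z/26$ we have $l_1=9s_1$. So the generators $x_i$, $y_i$ and $z_i$ of the three factors, for $i\in\Z/3$, have weights
\[(1,3,9),\qquad(10,4,12),\qquad(11,7,21)\]
modulo $26$. No two add up to zero, and the invariant monomials are $y_0y_1y_2$ and the three products $x_{i+2}y_iz_{i+1}$. The commutator maps $\Lambda^2V\to W$ and $V\otimes W\to Z$ are onto. By comparing weights, their duals take $y_i$ and $z_i$ to nonzero multiples of $x_ix_{i+2}$ and $x_iy_i$ respectively.

We use the spectral sequence $H^i(V;H^j(A))\Rightarrow H^{i+j}(U)$. We have $H^2(A)=\Lambda^2A^*\oplus\beta A^*$, and $\Lambda^2A^*$ has a filtration with successive quotients
\[\Lambda^2W^*,\qquad W^*\otimes Z^*,\qquad\Lambda^2Z^*.\]
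The connecting map $H^1(V;W^*\otimes Z^*)\to H^2(V;\Lambda^2W^*)$ takes $x_{i+2}y_iz_{i+1}$ to a nonzero multiple of $b_i=x_{i+1}x_{i+2}y_iy_{i+1}$. The $b_i$ are linearly independent. It follows that $E_2^{1,2}$ has no invariants, and that each $b_i$ maps to zero in $E_2^{2,2}$.

By comparison with the central extension $U/Z$, the element $d_2(y_0y_1y_2)$ is a combination of the images of the $b_i$. So it vanishes. The weights of $H^3(V)$ are $13$ and the sums $3^i+3^j$, and none is the negative of a weight of $A^*$. The weights of $H^4(V)$ are odd or of the form $3^i+3^j$, so none is zero. Hence $y_0y_1y_2$ survives and spans $H^3(G)$. It is nonzero on a toral class of $A$, so $\cE(G)\cong\Z/3$.
\end{proof}

\subsection{The computation for classical groups of large rank}

We need two known results. First, the stable groups $\SL$, $\SU$, $\Sp$ and $\Omega$ over a finite field of characteristic $p$ have trivial reduced homology with coefficients in $\Z_{(p)}$ \cite{Qui}, \cite[Theorem~III.4.6]{FP}. Where these sources treat the full classical group, the statement passes to the commutator subgroup because its index is prime to $p$ and the plus construction is an $H$-space. Second, by homological stability, $H_3(\GL_n(q))=0$ for $n\geq7$ \cite{Maa}, and for $n\geq4$ if $q\geq3$ \cite{SW}.

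\begin{prop}\label{prop:classical}
Let $q\leq4$, and let $G$ be a classical group satisfying (ii) or (iii) of Theorem~\ref{thm:main}. Then $\cE(G)=0$. The same holds for $\SL_8(2)$, $\SL_6(3)$, $\SL_6(4)$ and $\Spin_{10}^+(4)$.
\end{prop}

\begin{proof}
Let $G_n$ be the member of rank $n$ of one of the families $\SL_{n+1}$, $\SU_{2n}$, $\SU_{2n+1}$, $\Sp_{2n}$, $\Spin_{2n+1}$, $\Spin_{2n}^+$, $\Spin_{2n+2}^-$. Number the nodes as usual, so that deleting the first node gives $G_{n-1}$. Let $w$ be the last node and put $M_n=L_{S-w}$. This group has a normal subgroup $\SL_n(q)$ or $\SL_n(q^2)$ of index prime to $p$.

Put $c=5$ if $q=2$, and $c=3$ if $q=4$. If $q=3$, put $c=3$ for the special linear family and $c=4$ otherwise. Theorem~\ref{thm:schur} gives
\begin{equation}\label{eq:low}
H_1(G_n,M_n)=0\ \text{ for }n\geq c-1,\qquad H_2(G_n,M_n)=0\ \text{ for }n\geq c.
\end{equation}

\begin{claim}
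The group $\rho_n=H_3(G_n,M_n)$ vanishes for $n\geq c+2$.
\end{claim}

We apply Section~\ref{sec:levi} to $G_{n+1}$, with $v$ the first node. There is an exact sequence
\[H_4(C)\xrightarrow{\partial}(\rho_n)_T\to\rho_{n+1}\to H_3(C).\]
If $K$ consists of the first $j$ nodes and $n-j\geq2$, then the pair $(N,N')$ of Lemma~\ref{lem:triad} is $(G_{n-j},M_{n-j})$. That lemma and \eqref{eq:low} give $H_3(C)=0$ for $n\geq c+1$, so $\rho_n\to\rho_{n+1}$ is onto in this range.

Now let $n\geq c+2$. In the same way we get $H_4(C_K)=0$ for all $K\neq\{v\}$, so $H_4(C_{\{v\}})\to H_4(C)$ is onto. Let $J$ be the complement of the second node. Then $C_{\{v\}}$ is the analogue of $C$ for the group $L_J$, so on $H_4(C_{\{v\}})$ the map $\partial$ factors through the kernel of
\[H_3(L_{J-v},L_{J-v-w})\to H_3(L_J,L_{J-w}).\]
This kernel is zero. Indeed, the map becomes an isomorphism after dividing the groups on the right by the normal subgroup $G_{\{v\}}$, because $L_{J-v}\to L_J/G_{\{v\}}$ is onto with kernel $T\cap G_{\{v\}}$ of order prime to $p$. So $\partial=0$.

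Furthermore, $T$ acts trivially on $\rho_n$. It is generated by $T\cap G_n\leq M_n$ and $T\cap G_{\{v\}}$. The latter centralises $G_{n-1}$, and $\rho_{n-1}\to\rho_n$ is onto. Thus $\rho_n$ injects into $\rho_{n+1}$ for all $n\geq c+2$. The colimit is zero by the stable vanishing, which proves the claim.

It follows that $H_3(M_n)\to H_3(G_n)$ is onto for $n\geq c+2$. In the special linear family $M_n=\GL_n(q)$. So $H_3(\SL_n(q))=0$ for $n\geq8$, and for $n\geq6$ if $q=3,4$. The latter also holds over $\F_9$ and $\F_{16}$, by Proposition~\ref{prop:list}. In every family we conclude that $H_3(M_n)=0$, and hence $H_3(G_n)=0$, in the ranges (ii) and (iii). Finally, for $\Spin_{10}^+(4)$ we have $M_5\cong\GL_5(4)$.
\end{proof}

\subsection{The computation for type $E$}

\begin{prop}\label{prop:E}
Let $G=E_n(q)$ with $n\in\{6,7,8\}$ and $q\leq4$. If $q\geq3$, then $\cE(G)=0$. If $q=2$, then $\cE(G)$ surjects onto $\Z/2$, and this map is an isomorphism for $n=8$.
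\end{prop}

\begin{proof}
Number the nodes so that $1,3,4,\dots,n$ is a path and $2$ is attached to $4$. We write $G_{13}$ for $G_{\{1,3\}}$, and so on. Take $v=1$ and $w=2$. The Levi subgroups $L_{S-1}$ and $L_{S-2}$ have types $D_{n-1}$ and $A_{n-1}$, and their intersection has type $A_{n-2}$. All three have $H_1=H_2=0$. This follows from Theorem~\ref{thm:schur}, together with the fact that $\SL_5(2)$ has trivial Schur multiplier. The Mayer--Vietoris sequence for $Y$ gives an exact sequence
\begin{equation}\label{eq:E}
H_3(G_{S-1})\oplus H_3(G_{S-2})\to\cE(G)\to H_3(C)\to0.
\end{equation}
By Proposition~\ref{prop:classical}, the first map is zero for $E_6(4)$, and for $E_7(q)$ and $E_8(q)$ with $q=3,4$. It is also zero for $E_8(2)$. In that case $G_{S-2}=\SL_8(2)$, and the inclusion of $G_{S-1}$ factors through $\Spin_{16}^+(2)$, because $D_7\subset D_8\subset E_8$.

By Lemma~\ref{lem:triad}, the complex $C_1$ has no homology in degrees at most $3$, since its pair $(N,N')$ is $(\SL_{n-1}(q),\GL_{n-2}(q))$. The only other nonzero $C_K$ are $C_{13}$ and those with $K\supseteq\{1,2,3,4\}$. For $K=\{1,3\}$ we have $H_1(N,N')=H_1(G_2)$, where $G_2\cong\SL_2(q)$ is the subgroup at the node $2$. This vanishes for $q=4$. For $q=3$ it is inverted by $\alpha_1^\vee(-1)\alpha_4^\vee(-1)$, which centralises $G_{13}$. So $H_3(C)=0$ for $q\geq3$.

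This proves the first assertion except for $E_6(3)$. In that group, neither a root nor a sum of two distinct positive roots lies in $2X$, because $2X\cap\Z\Phi=2\Z\Phi$. So $H^1(\gr U)$ and $H^2(\gr U)$ have no $T$-invariants, and $H_1(L_J)=H_2(L_J)=0$ for all $J$. By \eqref{eq:conn}, Mayer--Vietoris and induction, $\cE(G)$ is then generated by the images of the $H_3(G_J)$ with $|J|\leq3$. Each such $G_J$ is conjugate into $G_{S-2}=\SL_6(3)$, so $\cE(G)=0$.

Now let $q=2$, so that $T=1$. Let $Y'$, $C'$ and $C'_K$ be the analogues of $Y$, $C$ and $C_K$ for $G'=G_{1234}\cong\GL_5(2)$, and put $\Theta=H_3(C'/C'_1)$. By the description of the $C_K$ above,
\[H_3(C)\cong H_3(C/C_1)\cong\operatorname{coker}\big(H_4(C_{1234})\to H_3(C_{13})\big),\]
and $\Theta$ is the corresponding cokernel for $C'$. For $K=\{1,3\}$ and $K=\{1,2,3,4\}$, the complex $C_K$ is equivalent to the tensor product of $C'_K$ with the chains of the group $G_{K^\perp-2}$. The two complexes $C'_K$ have no homology below degrees $3$ and $4$ respectively. So the K\"unneth theorem identifies the two cokernels, and $H_3(C)\cong\Theta$ for each $n$. By \eqref{eq:E}, the following claim finishes the proof.

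\begin{claim}
We have $\Theta\cong\Z/2$.
\end{claim}

We use two facts about double covers. The group $\GL_3(2)$ has Schur multiplier $\Z/2$, and its involutions lift to elements of order four in its cover $\SL_2(7)$. Hence
\[H_2(\GL_2(2);\F_2)\to H_2(\GL_3(2);\F_2)\ \text{ is onto.}\]
The group $\GL_4(2)$ is isomorphic to the alternating group on eight letters, and also has multiplier $\Z/2$. Its $105$ transvections are the products of four disjoint transpositions, and these lift to involutions. So its cover splits over $\GL_3(2)$, that is,
\[H_2(\GL_3(2))\to H_2(\GL_4(2))\ \text{ is zero.}\]
Since $H_1(\GL_2(2))\cong\Z/2$, the first fact and the K\"unneth theorem give
\begin{align*}
H_3(C'_1)&\cong H_2(G_{24},G_4;\F_2)\cong H_1(G_4)\cong\Z/2,\\
H_3(C'_{13})&\cong H_2(BG_{13},BG_1\cup BG_3;\F_2)\cong H_1(G_1)\oplus H_1(G_3)\cong(\Z/2)^2.
\end{align*}

The space $Y'$ is the union of two copies of $B\GL_4(2)$ along $B\GL_3(2)$. By the second fact, $H_2(Y')\cong(\Z/2)^2$. As $H_2(G')=0$, the group $H_3(C')$ surjects onto $H_2(Y')$, so it has order at least four. The exact sequence $H_3(C'_1)\to H_3(C')\to\Theta$ now shows that $\Theta\neq0$.

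Since $\Theta$ is a quotient of $H_3(C'_{13})$, it remains to find a nonzero element of this group that dies in $\Theta$. For $i=1,2$, let $t_i$ be a cycle generating $H_1(G_i)$. Choose $2$-chains $u$ in $G_{13}$ and $u'$ in $G_{24}$ with boundaries $t_1$ and $t_2$. Then
\[\xi=u\times t_2+t_1\times u'\]
is a $3$-cycle in $G'$. Its second term lies in $C'_1$. Its first term represents the nonzero element $(t_1,0)$ of $H_3(C'_{13})$. Now take $n=8$. All subsystems of type $A_4$ in $E_8$ are conjugate, so $G'$ is conjugate into $G_{S-2}=\SL_8(2)$. By Proposition~\ref{prop:classical}, $\xi$ is zero in $H_3(G)$, and therefore also in $H_3(C)\cong\Theta$. This proves the claim.
\end{proof}

\section{The remaining groups}\label{sec:rest}

The universal groups not covered by Theorem~\ref{thm:main} are those with $q\in\{3,4\}$ and rank at most $5$, those with $q=2$ and rank at most $7$, and the five groups
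\[\Sz(2),\quad\Sz(8),\quad{}^2G_2(3),\quad{}^2F_4(2),\quad{}^2F_4(8).\]
For all of these, Proposition~\ref{prop:away} gives the part of the third homology prime to $p$, and for four of them Proposition~\ref{prop:classical} gives $\cE(G)=0$.

The bounds in (i) and (iii) cannot be lowered without enlarging the table of exceptions. For (i), we have $H_3(\SL_2(4);\Z)\cong\Z/30$. For (iii), Proposition~\ref{prop:E} shows that $\cE(E_7(2))\neq0$. It also shows that $\cE(E_6(2))\neq0$. We have not determined the orders of these two groups.

\end{document}
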